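# The exact complexity of Presburger arithmetic with power or powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of two expansions of Presburger arithmetic ($\mathrm{Pa}$): by a predicate for the powers of $2$, and by the function $x\mapsto 2^{|x|}$. Benedikt, Chistikov and Mansutti placed the first theory in triply exponential time. We show that it is exactly as hard as $\mathrm{Pa}$: it is complete for alternating doubly exponential time with polynomially many alternations, and hence lies in doubly exponential space. The agreement with $\mathrm{Pa}$ persists at every alternation depth: for $k\ge1$, the $\Sigma_{k+1}$ fragment is complete for the $k$-th level of the weak exponential hierarchy. The second theory is known to be non-elementary, with an NP-complete existential fragment. We prove that its $\Sigma_{k+1}$ fragment is complete for nondeterministic $k$-fold exponential time, for every $k\ge 1$. The upper bounds come from short descriptions of witnesses: sparse polynomials in the first theory, and straight-line programs in the second.

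## 1 Introduction

We study the cost of deciding whether a first-order sentence about the integers is true. For Presburger arithmetic, the theory of addition and order, this cost is known precisely. Berman [3] proved completeness for alternating doubly exponential time with polynomially many alternations. Haase [13] proved that the fragments with a fixed number of quantifier blocks match the levels of the weak exponential hierarchy. We obtain equally precise results for two classical expansions.

The first expansion, $\mathrm{Pa}(2^{\mathbb N})$, has a predicate for the powers of $2$. It is decidable by automata, and also by Semenov's quantifier elimination [17]. The first elementary upper bound, 3ExpTime, is due to Benedikt, Chistikov and Mansutti [2], and to our knowledge it has not been improved. They left open whether Berman's bound extends to this theory. They also identified an obstacle: witnesses may have quadruply exponential magnitude, so a doubly exponential machine cannot write them down. The existential fragment is NP-complete, by a theorem of Guépin, Haase and Worrell [12].

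The second expansion, $\mathrm{Pa}(2^{|x|})$, has the power function. It is decidable [18, 5] but not elementary [7]. Its existential fragment was placed in NExpTime in [2], and then in NP by Chistikov, Mansutti and Starchak [6]. Later work treats optimization [15] and regular constraints [19]. For a fixed number of quantifier blocks, elementary bounds were anticipated in [2] and left as future work. We know of no earlier tight bound beyond one block.

We settle both questions. The predicate changes neither the complexity of the full theory nor that of any alternation level. With the function, each alternation costs exactly one exponential.

The proofs rest on two ideas.

- For $\mathrm{Pa}(2^{\mathbb N})$, quantifiers can be restricted to numbers $v(2)/d$, where $v$ is a sparse polynomial. We prove this by a back-and-forth argument in the tradition of Ferrante and Rackoff [10]. The value of each relevant linear form is enclosed between its two neighbours among the sparse numbers. A whole quantifier block then becomes a single integer program, which we transfer by moving exponents.
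- For $\mathrm{Pa}(2^{|x|})$, a witness for an existential formula can be computed *from the free variables* by a straight-line program of polynomial size. Trying all such programs turns an existential formula into a universal one, at the cost of one exponential.

Several ingredients come from earlier work. We solve integer programs near a vertex, following Cook, Gerards, Schrijver and Tardos [8]. Haase et al. [14] use solutions of this kind to eliminate a block in $\mathrm{Pa}$. Replacing a dominant power by a comparison of logarithms is Semenov's idea, also central to [2]. Controlling coefficients through determinants is due to Bareiss [1] and Weispfenning [22], and was brought to exponential constraints in [6]. Hitarth, Mansutti and Shabadi [15] give short straight-line programs for optimal solutions of systems without free variables. Our programs take inputs, and their size does not depend on the values of those inputs. Our lower bound encodes trees by a pairing function, as in [7, 20], with an exact count of alternations.

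## 2 Preliminaries

Logarithms are binary, $\#T$ is the cardinality of $T$, and $[a,b]$ is an interval of integers. Congruences between tuples are componentwise. We put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$.

**The theories.** Variables range over $\mathbb Z$. Terms of $\mathrm{Pa}$ are affine expressions with integer coefficients. Atoms are inequalities $t<0$ and divisibility constraints $q\mid t$, where $q\geq 1$ is a constant. The theory $\mathrm{Pa}(2^{\mathbb N})$ adds atoms $P(t)$, true when $t\in\{1,2,4,\dots\}$. The theory $\mathrm{Pa}(2^{|x|})$ instead allows summands $a\cdot2^{|x|}$ in terms.

Numbers are written in binary, and $|\Phi|\geq 2$ is the length of a formula $\Phi$. A $\Sigma_k$ formula is a prenex formula with $k$ alternating quantifier blocks of any length, the first existential. The negations of these formulae are the $\Pi_k$ formulae. The *satisfaction problem* is to decide the truth of a sentence.

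**Complexity classes.** The class $\mathrm{2AExp_{poly}}$ is defined by alternating machines with time $\exp_2(n^{O(1)})$ and polynomially many alternations. It is contained in 2ExpSpace. The class $\Sigma_k^{\mathrm{Exp}}$ is defined by alternating machines with time $2^{n^{O(1)}}$ and $k$ phases, the first existential. The class $k$-NExpTime is nondeterministic time $\exp_k(n^{O(1)})$. Reductions run in polynomial time. We use three known results.

- **(F1)** The satisfaction problem for $\mathrm{Pa}$ is $\mathrm{2AExp_{poly}}$-complete [3].
- **(F2)** For $k\ge1$, its restriction to $\Sigma_{k+1}$ sentences is $\Sigma_k^{\mathrm{Exp}}$-complete [13].
- **(F3)** The existential theory of $(\mathbb N,0,1,+,x\mapsto2^x,\le)$ is in NP [6, Theorem 2].

**Linear forms.** A *form* is a homogeneous linear polynomial over $\mathbb Z$. Let $I$ be a set of $n$ forms whose coefficients at $x_1,\dots,x_n$ make a nonsingular matrix. Write $\delta_I$ for the absolute value of its determinant, with $\delta_\emptyset=1$. For each form $t$ there is a unique combination

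$$t_I=\delta_I\,t+\sum_{u\in I}\mu_u\,u \tag{1}$$

in which $x_1,\dots,x_n$ do not occur. By Cramer's rule, each $\mu_u$ is, up to sign, an $n\times n$ minor of the coefficients of $I$ and $t$ at $x_1,\dots,x_n$. The coefficient of any other variable $y$ in $t_I$ is, up to sign, the determinant of the coefficients of $I$ and $t$ at $x_1,\dots,x_n,y$.

The following lemma is a variant of the proximity theorem of [8].

**Lemma 1.** *Let $A$ be an integer matrix with $n$ columns, rank $n$, and entries at most $a$ in absolute value. Put $\Delta=(na)^n$ and $D=n^2a\Delta$. Suppose $\mathbf x\in\mathbb Z^n$ satisfies $A\mathbf x\le\mathbf b$, and let $M\ge1$ be an integer. Then some solution $\mathbf z\equiv\mathbf x\pmod M$ has slack at most $DM$ in $n$ linearly independent rows.*

**Closed moduli.** A positive integer $M$ is *closed* if $p-1$ divides $M$ for every prime $p$ dividing $M$. Products of closed numbers are closed. Let $\varphi$ be Euler's function, and put $a^*=a\cdot\varphi(a)\cdot\varphi(\varphi(a))\cdots$ for $a\ge1$.

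**Lemma 2.** *The number $a^*$ is a closed multiple of $a$, and $\log a^*\le(1+\log a)^2$. If $M$ is closed, $e\equiv e'\pmod M$ and $e,e'\ge\log M$, then $2^e\equiv2^{e'}\pmod M$.*

All lemmas are proved in the appendices.

## 3 Summary of main results

**Theorem 1.** *The satisfaction problem for $\mathrm{Pa}(2^{\mathbb N})$ is $\mathrm{2AExp_{poly}}$-complete. Sentences of length $n$ are decided in alternating time $2^{2^{O(n)}}$ with at most $n$ alternations.*

**Theorem 2.** *Fix $k\ge1$. The satisfaction problem for $\mathrm{Pa}(2^{\mathbb N})$ is*

1. *$\Sigma_k^{\mathrm{Exp}}$-complete on $\Sigma_{k+1}$ sentences;*
2. *$\Sigma_k^{\mathrm P}$-complete on $\Sigma_k$ sentences with at most $N$ variables, for each fixed $N\ge k$.*

**Theorem 3.** *Fix $k\ge1$. The satisfaction problem for $\Sigma_{k+1}$ sentences of $\mathrm{Pa}(2^{|x|})$ is $k$-NExpTime-complete.*

The upper bounds follow from two results about witnesses.

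A *code* for an integer $x$ is a pair $(v,d)$ with $v\in\mathbb Z[X]$, $d\ge1$ and $v(2)=d\cdot x$. The polynomial is written as a list of monomials, with coefficients and exponents in binary. The next theorem is a counterpart, for codes, of the quantifier bounds for $\mathrm{Pa}$ in [16, 21].

**Theorem 4.** *There is an integer constant $\kappa$ with the following property. Let $\Phi=Q_1\mathbf x_1\cdots Q_k\mathbf x_k\,\psi$ be a prenex sentence of $\mathrm{Pa}(2^{\mathbb N})$ whose blocks have $n_1,\dots,n_k\geq 1$ variables. Put*

$$\nu=\prod_{i=1}^k(n_i+1),\qquad B_i=|\Phi|^{\nu\kappa^{k+i}}.$$

*For each $j\le k$, the truth value of $\Phi$ is unchanged if, for all $i\le j$, the variables of $\mathbf x_i$ are restricted to integers with a code of at most $B_i$ bits.*

Put $\lg z=\lfloor\log\max(1,|z|)\rfloor$. A *program* consists of input registers, a list of output registers, and a sequence of assignments to fresh registers:

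$$r\leftarrow\lfloor t/d\rfloor,\qquad r\leftarrow2^{|r'|},\qquad r\leftarrow\lg r'.$$

Here $r'$ is an earlier register, $t$ is an affine term in earlier registers, and $d\ge1$ is a constant. Every program computes a total function on integer tuples. Its *size* is its length in bits.

**Theorem 5.** *Let $\psi(\mathbf y,\mathbf x)$ be a quantifier-free formula of $\mathrm{Pa}(2^{|x|})$.*

1. *For every $\mathbf y$ satisfying $\exists\mathbf x\,\psi$, there is a program $\Pi$ of size $|\psi|^{O(1)}$ such that $\psi(\mathbf y,\Pi(\mathbf y))$ holds.*
2. *A universal formula equivalent to $\exists\mathbf x\,\psi$ can be computed in time $2^{|\psi|^{O(1)}}$.*

The program may depend on $\mathbf y$, but the bound on its size does not.

## 4 The core constructions

### Sparse witnesses for the predicate

**Moving exponents.** For $w\in\mathbb Z[X]$, let $\|w\|$ be the sum of the absolute values of its coefficients. Its *support* is the set of exponents that occur in it.

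Let $E\subseteq\mathbb N$ be finite and contain $0$. A *gap* of $E$ is the interval between two consecutive elements. A strictly increasing map $f\colon E\to\mathbb N$ with $f(0)=0$ is *$\gamma$-faithful* if every gap either keeps its length under $f$, or has length at least $\gamma$ both before and after applying $f$.

An *$M$-map* is an $M$-faithful map with $f(e)\equiv e\pmod M$ for all $e\in E$. The inverse of an $M$-map is an $M$-map. If $M$ divides $M'$, every $M'$-map is an $M$-map. We write $\max f$ for the largest value of $f$. For $w=\sum_{e\in E}c_eX^e$, put $w^f=\sum_{e\in E} c_eX^{f(e)}$.

Such maps preserve signs and residues. Part 1 of the next lemma is a version of the usual gap argument for sparse polynomials; compare [9].

**Lemma 3.** *Let $w$ be supported in the domain of $f$.*

1. *Suppose $f$ is $\gamma$-faithful and $\|w\|+1<2^\gamma$. Then $w(2)$ and $w^f(2)$ have the same sign. More generally, so do $z+w(2)$ and $z+w^f(2)$ if $|z|\le2^H$ and $f$ extends the identity on $[0,H]$.*
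2. *If $M$ is closed and $f$ is an $M$-map, then $w(2)\equiv w^f(2)\pmod M$.*

**Lemma 4.** *Let $f$ be a $(2s+2)M$-map, and let $F\subseteq\mathbb N$ have at most $s$ elements. Then $f$ extends to an $M$-map $g$ on $\operatorname{dom}f\cup F$ with $\max g\le\max f+2sM$.*

**Equivalent tuples.** A *level* for a tuple of variables is a triple $\Lambda=(T,s,M)$, where:

- $T$ is a finite set of forms in these variables that is closed under negation and contains each variable;
- $s\ge1$ is an integer;
- $M\ge4$ is closed.

The size $|\Lambda|$ is the maximum of $\#T$, $s$, $\log M$ and the bit lengths of the coefficients in $T$. A *$\Lambda$-sum* is a polynomial $w$ with at most $s$ monomials and $\|w\|\le M$.

**Definition.** For integer tuples, write $\mathbf y\approx_\Lambda\mathbf y'$ if $\mathbf y\equiv\mathbf y'\pmod M$ and there is a $(2s+2)M$-map $f$, called an *anchor*, such that

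$$\operatorname{sign}\big(t(\mathbf y)-w(2)\big)=\operatorname{sign}\big(t(\mathbf y')-w^g(2)\big) \tag{2}$$

for every $M$-map $g$ extending $f$, every $t\in T$, and every $\Lambda$-sum $w$ supported in $\operatorname{dom}g$.

Inverting the maps shows that $\approx_\Lambda$ is symmetric.

**Lemma 5.**

1. *Every quantifier-free formula $\psi$ of $\mathrm{Pa}(2^{\mathbb N})$ is invariant under $\approx_\Lambda$ for some level $\Lambda$ of size $|\psi|^{O(1)}$.*
2. *Let $\Lambda=(T,s,M)$ be any level and $H\in\mathbb N$. If $|t(\mathbf y)|\le2^H$ for all $t\in T$, then $\mathbf y\approx_\Lambda\mathbf y$, with the identity on $[0,H]$ as an anchor.*

The main step treats a whole block of variables at once.

**Lemma 6.** *Let $\Lambda=(T,s,M)$ be a level for $(\mathbf y,\mathbf x)$, where $\mathbf x$ has $n\ge1$ variables. There is a level $\Lambda'=(T',s',M')$ for $\mathbf y$, of size $|\Lambda|^{O(n+1)}$, with the following property.*

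*If $\mathbf y\approx_{\Lambda'}\mathbf y'$ with anchor $f$, then for every $\mathbf x\in\mathbb Z^n$ there is $\mathbf x'\in\mathbb Z^n$ with $(\mathbf y,\mathbf x)\approx_\Lambda(\mathbf y',\mathbf x')$. Moreover, $\mathbf x'$ is the unique solution of $n$ independent equations $u(\mathbf y',\mathbf x')=v_u(2)$, where each $u$ is in $T$ and each $v_u$ is a $\Lambda'$-sum of degree at most $\max f+2s'M'$.*

**Proof of Theorem 4.** Let $\Lambda_k$ be the level that Lemma 5(1) gives for $\psi$ and all variables of $\Phi$. Define $\Lambda_{i-1}=\Lambda_i'$ by applying Lemma 6 to the block $\mathbf x_i$. For sufficiently large $\kappa$, all these levels have size at most $B_0$.

Let $\Phi_i(\mathbf x_1,\dots,\mathbf x_i)$ be $\Phi$ with its first $i$ quantifier blocks removed. By Lemma 6, symmetry and downward induction, $\Phi_i$ is invariant under $\approx_{\Lambda_i}$.

Let $\mathbf y$ give values to the first $i-1$ blocks, with codes of at most $B=B_{i-1}$ bits. Let $\mathbf x$ be any value for the $i$-th block. Lemma 5(2) applies to $\Lambda_{i-1}$ and $\mathbf y$ with $H=2^{O(B)}$. Apply Lemma 6 with $\mathbf y'=\mathbf y$ and this anchor. It gives $\mathbf x'$ such that $\Phi_i(\mathbf y,\mathbf x)$ and $\Phi_i(\mathbf y,\mathbf x')$ have the same truth value.

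The polynomials $v_u$ have at most $B$ monomials, norm at most $2^B$, and degree $2^{O(B)}$. There are at most $B$ variables. Solving for $\mathbf x'$ by Cramer's rule and clearing denominators therefore gives codes of $B^{O(1)}$ bits. The exponent is an absolute constant, so for sufficiently large $\kappa$ these codes have at most $B^\kappa=B_i$ bits.

Thus, once the first $i-1$ blocks are restricted, restricting the $i$-th changes nothing. The theorem follows by induction on $j$. ∎

### Short programs for the function

The essential case of Theorem 5 is a system with arbitrary right-hand sides. We write $2^{\mathbf x}$ for $(2^{x_1},\dots,2^{x_n})$.

**Lemma 7.** *Let $A,C$ be integer matrices of total length $\ell$, and let $\mathbf b$ be an integer vector. If $A\mathbf x+C\,2^{\mathbf x}\le\mathbf b$ has a solution in $\mathbb N^n$, then some program of size $\ell^{O(1)}$ outputs such a solution on input $\mathbf b$.*

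The proof first merges variables whose values are close, so that the largest remaining power dominates every left-hand side in which it occurs. Its exponent may be close to the logarithm of a right-hand side, and then a program computes it directly. Otherwise each inequality containing that power can be replaced by a bound on the exponent, and we eliminate the exponent as a linear variable. Throughout, all coefficients are minors of one fixed matrix.

**Proof of Theorem 5.** (1) Suppose $\psi(\mathbf y,\bar{\mathbf x})$ holds. Replace $x_i$ by $-x_i$ whenever $\bar x_i<0$, and let these variables range over $\mathbb N$. For each atom, choose a constraint that is satisfied by this witness and fixes the truth value of the atom:

- for $t<0$, choose $t\le-1$ or $-t\le0$;
- for $q\mid t$, choose $t=q(u-u')+\rho$, where $\rho\in[0,q-1]$ and $u,u'$ are fresh variables over $\mathbb N$.

Move the constants and all summands involving $\mathbf y$ to the right. We obtain a system as in Lemma 7, with $\ell=|\psi|^{O(1)}$. A program of polynomial size computes its right-hand sides from $\mathbf y$. Append the program of Lemma 7 and restore the signs.

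(2) Each assignment has a quantifier-free definition. For $r\leftarrow\lfloor t/d\rfloor$ it is $dr\le t<dr+d$. For $r\leftarrow\lg r'$ it is

$$r\ge0\ \land\ \big(r=r'=0\ \lor\ 2^{|r|}\le r'<2\cdot2^{|r|}\ \lor\ 2^{|r|}\le-r'<2\cdot2^{|r|}\big).$$

Let $G_\Pi(\mathbf y,\mathbf r_\Pi)$ be the conjunction of these definitions for a program $\Pi$. For each $\mathbf y$, exactly one tuple $\mathbf r_\Pi$ satisfies it. Let $\mathbf o_\Pi$ be the output registers. By (1), the formula $\exists\mathbf x\,\psi$ is equivalent to

$$\bigvee_\Pi\ \forall\mathbf r_\Pi\,\big(G_\Pi(\mathbf y,\mathbf r_\Pi)\to\psi(\mathbf y,\mathbf o_\Pi)\big),$$

where $\Pi$ ranges over the $2^{|\psi|^{O(1)}}$ programs within the size bound. Use disjoint tuples $\mathbf r_\Pi$ and move the quantifiers to the front. ∎

## 5 Decision procedures and their complexity

### Theorem 1: the full theory with the predicate

Coded numbers can be handled without expanding them.

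**Lemma 8.** *In polynomial time, one can test whether a pair $(v,d)$ is a code, and evaluate a quantifier-free formula of $\mathrm{Pa}(2^{\mathbb N})$ on integers given by codes.*

Consider a prenex sentence $\Phi$ with $k$ blocks. An alternating machine guesses codes within the bounds of Theorem 4, existentially or universally according to the block. If some guessed string is not a code, the first block with such a string determines the outcome: reject if it is existential, accept if it is universal. Otherwise the machine evaluates the matrix. Since $\nu\ge2^k$, we have $\kappa^{2k}\le\nu^{O(1)}$. The machine therefore has $k$ phases and runs in time

$$|\Phi|^{\nu^{O(1)}}. \tag{3}$$

Any sentence of length $n$ has a prenex form of polynomial length with at most $n$ variables. Then $k\le n$ and $\nu\le2^n$, which gives the upper bound in Theorem 1. Hardness follows from (F1). ∎

### Theorem 2: bounded alternation with the predicate

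For a fixed number of blocks, (3) is exponential. To match (F2) we must save one phase, which we do by deciding the innermost block deterministically.

**Lemma 9.** *Let $\psi(\mathbf y,\mathbf x)$ be a quantifier-free formula of $\mathrm{Pa}(2^{\mathbb N})$, and let $\mathbf y$ be given by codes of at most $B\ge2$ bits. Then $\exists\mathbf x\,\psi(\mathbf y,\mathbf x)$ can be decided in deterministic time $B^{|\psi|^{O(1)}}$.*

For a $\Sigma_{k+1}$ sentence with $k$ fixed, $\nu$ is polynomial in $|\Phi|$. Guess the first $k$ blocks as above, using codes of $2^{|\Phi|^{O(1)}}$ bits. Decide the last block by Lemma 9, negating it if it is universal. Theorem 4 with $j=k$ gives correctness, and the total time is $2^{|\Phi|^{O(1)}}$. Together with (F2), this proves part 1.

For part 2, $\nu\le2^N$ is constant, so (3) is polynomial. For hardness, take a quantified Boolean formula with $k$ blocks. Use one integer variable $x_i$ for block $i$, and replace the $j$-th Boolean variable of that block by $p_j\mid x_i$, where $p_j$ is the $j$-th prime. The Chinese remainder theorem shows that truth is preserved. ∎

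### Theorem 3: bounded alternation with the function

**Upper bound.** Apply Theorem 5(2) to the innermost block, or to its negation if the block is universal. The block changes type and merges with the preceding one. After $k$ rounds, a $\Sigma_{k+1}$ sentence of length $n$ has become an existential sentence, computed in time $\exp_k(n^{O(1)})$. Guess signs and residues as in the proof of Theorem 5(1), and apply (F3). This is a $k$-NExpTime procedure.

**Lower bound.** From now on variables range over $\mathbb N$, which requires only quantifier-free guards. Define total functions

$$\pi_1(z)=|z-2^{\lg z}|,\qquad\pi_0(z)=|\lg z-\pi_1(z)|.$$

Their graphs are existentially definable. For $z=2^{a+b}+b$ we have $\pi_0(z)=a$ and $\pi_1(z)=b$, so every pair of natural numbers is attained.

Put $L_j=\exp_j(n)$. We read a number $z$ as a *$j$-array*, with entries $z[i]_j$ for $0\le i<L_j$.

- The entry $z[i]_0$ is $\pi_0(\pi_1^{\,i}(z))$.
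- The entry $z[i]_{j+1}$ is obtained by applying $\pi_{b_0},\dots,\pi_{b_{L_j-1}}$ to $z$, in this order. Here $b_0,\dots,b_{L_j-1}$ are the binary digits of $i$, least significant first.

Every sequence of $L_j$ natural numbers is the $j$-array of some $z$: build a list, or a complete binary tree, by repeated pairing. For $j\ge1$, we also read a number $a$ as an address,

$$\operatorname{val}_j(a)=\sum_{i<L_{j-1},\ a[i]_{j-1}\ne0}2^i .$$

The values of $\operatorname{val}_j$ are exactly the elements of $[0,L_j-1]$.

Call a condition *$j$-local* if it has the form "for all indices $i_1,\dots,i_m<L_j$ satisfying $\chi$, the statement $\theta$ holds", where:

- $\chi$ is a conjunction of constraints $i=0$, $i=L_j-1$ and $i'=i+1$ on the indices;
- $\theta$ is a quantifier-free statement about terms built from free variables using $\pi_0$, $\pi_1$ and the operations $[i_1]_j,\dots,[i_m]_j$.

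**Lemma 10.** *Fix $j\ge1$. The relations*

$$\operatorname{val}_j(a)=0,\qquad\operatorname{val}_j(a)=L_j-1,\qquad\operatorname{val}_j(a')=\operatorname{val}_j(a)+1,\qquad u=z[\operatorname{val}_j(a)]_j$$

*have $\Sigma_j$ definitions computable in time polynomial in $n$. Every $j$-local condition has a $\Pi_j$ definition computable in time polynomial in $n$ and in its length.*

We reduce from bounded tiling. An instance consists of a finite set of tiles, horizontal and vertical compatibility relations, and a word of $n$ tiles. It asks for a tiling of the $L_k\times L_k$ square whose first row begins with that word. This problem is $k$-NExpTime-complete by the standard encoding of computations; compare [4, Section 6.1].

Number the tiles, and let $(z[i]_k)[i']_k$ represent the tile at position $(i,i')$. The requirements that every entry is a tile and that neighbours are compatible are $k$-local. So is the requirement on the first row, using a chain of $n$ successive indices starting at $0$. By Lemma 10, their conjunction has a $\Pi_k$ definition. Prefixing $\exists z$ gives a $\Sigma_{k+1}$ sentence that is true exactly when a tiling exists. ∎

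## 6 Conclusion

The predicate for powers of $2$ leaves the complexity of Presburger arithmetic unchanged at every alternation depth, while the power function costs one exponential per alternation. We mention two further questions.

**Few variables without divisibility.** The lower bound in Theorem 2(2) uses divisibility atoms. Without them, $\mathrm{Pa}$ with a fixed number of variables drops by one level of the polynomial hierarchy [11]. We do not know whether $\mathrm{Pa}(2^{\mathbb N})$ does too.

**Other sparse predicates.** The back-and-forth argument uses the powers of $2$ mainly through Lemma 3. It is natural to ask which of Semenov's sparse predicates [17] admit the same bounds.

## A Correctness of the core constructions

### A.1 Proximity and closed moduli

**Proof of Lemma 1.** We follow [8]. The polyhedron is nonempty and $A$ has rank $n$, so there is a vertex $\mathbf v$, at which $n$ independent rows are tight. Consider the cone of vectors $\mathbf h$ such that, for each row $A_i$,

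$$A_i\mathbf h\ge0\ \text{ if }A_i(\mathbf x-\mathbf v)\ge0,\qquad A_i\mathbf h\le0\ \text{ if }A_i(\mathbf x-\mathbf v)\le0.$$

This cone is pointed and contains $\mathbf x-\mathbf v$. By Cramer's rule, its extreme rays have integer generators with entries at most $\Delta$ in absolute value. By Carathéodory's theorem, $\mathbf x-\mathbf v=\sum_j\alpha_j\mathbf h_j$ for at most $n$ such generators, with all $\alpha_j\ge0$. Put

$$\mathbf z=\mathbf x-\sum_jM\lfloor\alpha_j/M\rfloor\,\mathbf h_j.$$

Then $\mathbf z\equiv\mathbf x\pmod M$. Each $A_i\mathbf z$ lies between $A_i\mathbf v$ and $A_i\mathbf x$, so $\mathbf z$ is a solution. Finally, $\|\mathbf z-\mathbf v\|_\infty\le nM\Delta$. The rows tight at $\mathbf v$ therefore have slack at most $na\cdot nM\Delta=DM$ at $\mathbf z$. ∎

**Proof of Lemma 2.** If a prime $p$ divides $m$, then $p-1$ divides $\varphi(m)$. Hence $a^*$ is closed. The number $\varphi(m)$ is even for $m\ge3$, and is at most $m/2$ for even $m$. So at most $1+\log a$ factors in the definition of $a^*$ exceed $1$, and each is at most $a$.

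Let $M$ be closed, and let $p^i$ be a prime power dividing it. If $p$ is odd, the coprime numbers $p^{i-1}$ and $p-1$ both divide $M$. Thus $\varphi(p^i)$ divides $e-e'$, and $2^e\equiv2^{e'}\pmod{p^i}$. If $p=2$, then $i\le\log M$, so both powers vanish modulo $p^i$. ∎

### A.2 Moving exponents

**Proof of Lemma 3.** (1) It suffices to prove the general statement, since $z=H=0$ is always allowed. Cut the domain of $f$ at every gap whose length changes. On each piece, $f$ is a translation. The contribution of a piece to $w^f(2)$ is thus a positive multiple of its contribution to $w(2)$. The lowest piece contains $[0,H]$ and is fixed.

If all other pieces contribute zero, the two numbers are equal. Otherwise take the highest piece with a nonzero contribution, and let $e$ be its least element. That contribution is a nonzero multiple of $2^e$. The lower pieces and $z$ together have absolute value at most $(\|w\|+1)2^{e-\gamma}<2^e$. So this piece determines the sign of $z+w(2)$. By the same argument, its image determines the sign of $z+w^f(2)$.

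(2) If $f(e)\ne e$, some gap below $e$ changes length. Then $e,f(e)\ge M$, and Lemma 2 gives $2^e\equiv2^{f(e)}\pmod M$. ∎

**Proof of Lemma 4.** To *compress* a length, leave it unchanged if it is less than $2M$. Otherwise replace it by the element of $[M,2M-1]$ congruent to it modulo $M$. We specify the image lengths of the gaps created by the new points.

- Inside an old gap whose length $f$ preserves, keep all lengths.
- Above the old domain, compress all lengths. This gives the bound on $\max g$.
- Inside an old gap whose length changes, compress every part except one longest part, and give that part the remaining length.

In the last case, the old gap and its image both have length at least $(2s+2)M$, and there are at most $s+1$ parts. The longest part therefore has length at least $2M$. Its image has length at least $(2s+2)M-2sM=2M$. These two lengths are congruent modulo $M$, because this holds for the whole gap and for all other parts. ∎

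### A.3 The back-and-forth argument

**Proof of Lemma 5.** (1) Let $T$ consist of the variables, the homogeneous parts of the terms of $\psi$, and their negations. Let $c_{\max}$ be the largest absolute value of a constant in a term, and let $Q$ be the product of the divisors in $\psi$. Take $s=2$ and $M=(4(c_{\max}+1)Q)^*$. This level has polynomial size by Lemma 2.

Suppose $\mathbf y\approx_\Lambda\mathbf y'$ with anchor $f$. Divisibility atoms agree because $\mathbf y\equiv\mathbf y'\pmod M$. Atoms $t+c<0$ agree by (2), with $g=f$ and $w=-c$. If $t(\mathbf y)+c=2^e$, use Lemma 4 to extend $f$ to an $M$-map $g$ defined at $e$. Then (2) with $w=X^e-c$ gives $t(\mathbf y')+c=2^{g(e)}$. By symmetry, the atoms $P(t+c)$ agree too.

(2) Apply Lemma 3(1) with $\gamma=M$ and $z=t(\mathbf y)$, to the polynomial $-w$. ∎

**Proof of Lemma 6.**

*The new level.* Let $a$ be the largest absolute value of a coefficient in $T$. Put $\Delta=(na)^n$, $D=n^2a\Delta$ and $K=6n\Delta D$. Let $\mathcal I$ be the family of $n$-element subsets of $T$ whose coefficient matrix at $\mathbf x$ is nonsingular. Let $T'$ consist of the variables of $\mathbf y$, the forms $t_I$ for $t\in T$ and $I\in\mathcal I$, and their negations. Put

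$$s'=2s\cdot\#T,\qquad M'=M\cdot\Big(K(2s+2)\prod_{I\in\mathcal I}\delta_I\Big)^{*}.$$

Then $M'$ is closed and divisible by $KM$, by $(2s+2)M$, and by every $\delta_IM$. Since $\#T\ge2n$, we have $s'\ge(n+1)s+1$.

For the size, note that $n\le|\Lambda|$ and $\#\mathcal I\le|\Lambda|^n$. The number $K$, the numbers $\delta_I$ and the coefficients in $T'$ have bit length $|\Lambda|^{O(1)}$. Lemma 2 now gives $|\Lambda'|\le|\Lambda|^{O(n+1)}$.

*Enclosing the forms.* Fix $\mathbf y,\mathbf y',f,\mathbf x$ as in the statement. The values of $\Lambda$-sums at $2$ form a set of integers that is unbounded above. For $t\in T$, choose a $\Lambda$-sum $w_t$ such that $w_t(2)$ is the least of these values that is at least $t(\mathbf y,\mathbf x)$. Put

$$b_t=\begin{cases}w_t&\text{if }t(\mathbf y,\mathbf x)=w_t(2),\\ w_t-1&\text{otherwise.}\end{cases}$$

Then

$$t(\mathbf y,\mathbf x)\le b_t(2)\qquad(t\in T). \tag{4}$$

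By minimality of $w_t(2)$, every $\Lambda$-sum $w$ with $w(2)\ge t(\mathbf y,\mathbf x)$ satisfies

$$\operatorname{sign}\big(b_t(2)-w(2)\big)=\operatorname{sign}\big(t(\mathbf y,\mathbf x)-w(2)\big). \tag{5}$$

The supports of the $w_t$ contain at most $s'$ exponents in total. By Lemma 4, extend $f$ to an $M'$-map $g$ defined on all of them, with $\max g\le\max f+2s'M'$.

*Transferring a solution.* We construct $\mathbf x'\equiv\mathbf x\pmod M$ such that

$$t(\mathbf y',\mathbf x')\le b_t^g(2)\qquad(t\in T). \tag{6}$$

As a system in $\mathbf x$, (4) has rank $n$, since $T$ contains the variables. Lemma 1 gives a solution $\mathbf z\equiv\mathbf x\pmod M$ and a set $I\in\mathcal I$ with

$$\sigma_u:=b_u(2)-u(\mathbf y,\mathbf z)\in[0,DM]\qquad(u\in I).$$

Define $\mathbf x'\in\mathbb Q^n$ by

$$u(\mathbf y',\mathbf x')=b_u^g(2)-\sigma_u\qquad(u\in I). \tag{7}$$

Each $v_u=b_u^g-\sigma_u$ has at most $s+1$ monomials and norm at most $M+1+DM\le3DM$. So it is a $\Lambda'$-sum of the required degree.

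We have $\mathbf y\equiv\mathbf y'\pmod{M'}$, and $b_u(2)\equiv b_u^g(2)\pmod{M'}$ by Lemma 3(2). Hence $u(\mathbf 0,\mathbf x'-\mathbf z)\in M'\mathbb Z$ for all $u\in I$. Since $\delta_IM$ divides $M'$, Cramer's rule gives $\mathbf x'-\mathbf z\in M\mathbb Z^n$. Thus $\mathbf x'$ is integral and congruent to $\mathbf x$ modulo $M$.

Fix $t\in T$. With the multipliers $\mu_u$ from (1), put

$$w=\delta_Ib_t+\sum_{u\in I}\mu_u(b_u-\sigma_u).$$

This polynomial has at most $(n+1)s+1$ monomials and norm at most $(n+1)\Delta\cdot3DM\le KM$. It is therefore a $\Lambda'$-sum, supported in $\operatorname{dom}g$. From (1), (7) and $g(0)=0$ we obtain

$$\begin{aligned}t_I(\mathbf y)-w(2)&=\delta_I\big(t(\mathbf y,\mathbf z)-b_t(2)\big),\\ t_I(\mathbf y')-w^g(2)&=\delta_I\big(t(\mathbf y',\mathbf x')-b_t^g(2)\big).\end{aligned}$$

The first number is at most $0$. By (2) for $\Lambda'$, so is the second. This proves (6).

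*The new tuples are equivalent.* They are congruent modulo $M$, and $g$ is a $(2s+2)M$-map. We show that $g$ is an anchor. Let $h$ be an $M$-map extending $g$, let $t\in T$, and let $w$ now be any $\Lambda$-sum supported in $\operatorname{dom}h$.

Suppose $t(\mathbf y,\mathbf x)\le w(2)$. We have $\|b_t-w\|+1\le2M+2<2^M$. By (5) and Lemma 3(1), $b_t^g(2)\le w^h(2)$, and this inequality is strict if $t(\mathbf y,\mathbf x)<w(2)$. By (6), the same then holds for $t(\mathbf y',\mathbf x')\le w^h(2)$. Applying this argument also to $-t$ and $-w$ shows that all three signs are preserved. ∎

### A.4 Short programs

**Proof of Lemma 7.** Call a program *short* if its size is at most a fixed polynomial in $\ell$. Let $U$ be $n$ times the maximum of $1$ and the absolute values of the entries of $A$ and $C$. Put $\Delta=((n+1)U)^{n+1}$. Choose an integer $\gamma=\ell^{O(1)}$ with

$$\gamma\ge n(1+\log\Delta)^2,\qquad2^\gamma\ge2n\Delta(\gamma+1).$$

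*Merging close variables.* Fix a solution $\bar{\mathbf x}$. Cut the set $\{0,\bar x_1,\dots,\bar x_n\}$ at all gaps of length at least $\gamma$. Number the pieces $0,\dots,p$ in increasing order. Let $\bar z_i$ be the least element of piece $i$, and let $c_i\le n\gamma$ be the difference between its greatest and least elements.

Put $z_0=\bar z_0=0$. Replace each variable $x$ whose value $\bar x$ lies in piece $i$ by $z_i+(\bar x-\bar z_i)$. Add the *separation constraints*

$$z_{i-1}-z_i\le-c_{i-1}-\gamma\qquad(1\le i\le p),$$

and move constants to the right. This gives a system $S_p$ in the variables $z_i$ and their powers $Z_i=2^{z_i}$, for $1\le i\le p$. It is satisfied by $\bar{\mathbf z}$. A short program computes its right-hand sides from $\mathbf b$. Another turns any solution of $S_p$ into a solution of the original system.

Regard the left-hand sides as forms in $2p$ independent variables $z_i,Z_i$. Let $G$ consist of these forms and the forms $\pm z_i$. Their coefficients are at most $U$ at $z_i$, and at most $U2^{c_i}$ at $Z_i$, in absolute value. So a minor that uses only $z$-columns has absolute value at most $\Delta$. A minor that uses $z$-columns and the one further column $Z_i$ has absolute value at most $\Delta2^{c_i}$.

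*The invariant.* For $j=p,\dots,0$ we construct:

- a system $S_j$ in $z_1,\dots,z_j,Z_1,\dots,Z_j$, with integer right-hand sides and no more inequalities than $S_p$;
- a closed number $M_j$ with $\log M_j\le(p-j)(1+\log\Delta)^2$, which is at most $\gamma$;
- a set $I_j\subseteq G$ of $p-j$ forms whose coefficient matrix at $z_{j+1},\dots,z_p$ is nonsingular.

Call $(z_1,\dots,z_j)\in\mathbb N^j$ *$j$-good* if it satisfies $S_j$ with $Z_i=2^{z_i}$, and is congruent to $(\bar z_1,\dots,\bar z_j)$ modulo $M_j$. We maintain three properties.

1. Each left-hand side of $S_j$ is $t_{I_j}$, for some $t\in G$, with the summands in $Z_{j+1},\dots,Z_p$ deleted. Here $t_{I_j}$ eliminates $z_{j+1},\dots,z_p$ as in (1).
2. The system $S_j$ contains positive multiples of the separation constraints for $i\le j$.
3. The tuple $(\bar z_1,\dots,\bar z_j)$ is $j$-good.

By property 1, the bounds on minors apply to all coefficients of $S_j$. We start with $I_p=\emptyset$ and $M_p=1$.

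Each step from $j$ to $j-1$ will supply two short programs, both with access to the right-hand sides of $S_j$. One computes the right-hand sides of $S_{j-1}$. The other extends any $(j-1)$-good tuple to a $j$-good tuple.

*The largest power.* Let $L\le r$ be an inequality of $S_j$ in which $Z_j$ has coefficient $b\ne0$. Under the separation constraints, $z_j\ge\gamma$, and $z_i+c_i\le z_j-\gamma$ for $i<j$. Therefore

$$|L-b\,2^{z_j}|\le n\Delta\big(z_j+2^{z_j-\gamma}\big)\le n\Delta(\gamma+1)\,2^{z_j-\gamma}\le2^{z_j-1}.$$

Since $b$ is an integer, $L$ has the sign of $b$. Also $2^{z_j-1}\le|L|\le2^{z_j+\beta}$, where $\beta=\lceil\log(|b|+1)\rceil$. Comparing $|L|$ with $|r|$ gives

$$\begin{aligned}z_j\ge\lg r+2\quad&\Longrightarrow\quad(L\le r\iff b<0),\\ z_j\le\lg r-\beta-1\quad&\Longrightarrow\quad(L\le r\iff r>0).\end{aligned} \tag{8}$$

*Case 1: for some such inequality, $\bar z_j$ satisfies neither premise in (8).* Then $\bar z_j=\lg r+c$ with $-\beta\le c\le1$. A short program computes $\bar z_j$ and $2^{\bar z_j}$ from $r$. Substitute these values for $z_j$ and $Z_j$, and move them to the right. This defines $S_{j-1}$.

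Put $I_{j-1}=I_j\cup\{z_j\}$ and $M_{j-1}=M_j$. Then $\delta_{I_{j-1}}=\delta_{I_j}$, and $t_{I_{j-1}}$ is $t_{I_j}$ without its summand in $z_j$. So properties 1–3 persist. A $(j-1)$-good tuple is extended by $z_j=\bar z_j$.

*Case 2: otherwise.* Write $\delta=\delta_{I_j}$. Replace each inequality containing $Z_j$ by the premise in (8) that $\bar z_j$ satisfies, scaled to have left-hand side $\pm\delta z_j$. Call the result $S'_j$. It has property 1, because $(\pm z_j)_{I_j}=\pm\delta z_j$. It retains the separation constraints and is satisfied by $(\bar z_1,\dots,\bar z_j)$. By (8) and property 3, every solution of $S'_j$ solves $S_j$.

Fix $z_i=\bar z_i$ for $i<j$. Let $\hat z$ be the least value of $z_j$ that satisfies $S'_j$ and is congruent to $\bar z_j$ modulo $M_j$. It exists because a separation constraint bounds $z_j$ from below. Some inequality of $S'_j$ fails at $\hat z-M_j$. It has the form $-az_j+\tau\le r$, where $0<a\le\Delta$ and $\tau$ involves only indices below $j$. Hence

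$$a\hat z=\tau(\bar{\mathbf z})-r+\sigma\qquad\text{for some integer }\sigma\text{ with }0\le\sigma<aM_j.$$

Substitute

$$z_j=(\tau-r+\sigma)/a \tag{9}$$

in $S'_j$, and multiply each inequality by $a/\delta$. An inequality $a'z_j+\tau'\le r'$ becomes

$$\frac{a\tau'+a'\tau}{\delta}\le\frac{ar'+a'(r-\sigma)}{\delta}. \tag{10}$$

Let $u,t\in G$ be the forms that give rise to $-az_j+\tau$ and $a'z_j+\tau'$, respectively. Put $I_{j-1}=I_j\cup\{u\}$. By the determinant formula following (1), $\delta_{I_{j-1}}=a$. By uniqueness in (1),

$$t_{I_{j-1}}=(a\,t_{I_j}+a'u_{I_j})/\delta.$$

Since $Z_j$ does not occur in $S'_j$, the left-hand side of (10) is $t_{I_{j-1}}$ with $Z_j,\dots,Z_p$ deleted. In particular, its coefficients are integers. We may therefore round the right-hand side down without changing the solutions in $\mathbb N^{j-1}$. These rounded inequalities form $S_{j-1}$. Properties 1 and 2 hold, and property 3 is witnessed by $\hat z$.

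Put $M_{j-1}=a^*M_j$, which obeys the required bound by Lemma 2. Let $(z_1,\dots,z_{j-1})$ be $(j-1)$-good. For $1\le i<j$ we have $z_i,\bar z_i\ge\gamma\ge\log M_{j-1}$. Lemma 2 then gives $\tau(\mathbf z)\equiv\tau(\bar{\mathbf z})\pmod{aM_j}$. So (9) defines an integer congruent to $\hat z$, and hence to $\bar z_j$, modulo $M_j$. The extended tuple satisfies $S'_j$, and is therefore $j$-good.

The constants used in (8), (9) and (10) are $\beta$, $\sigma$, $\delta$ and coefficients of $S'_j$. All have bit length $O(\log\Delta+n\gamma)$. Both programs for this step are thus short, uniformly in $j$.

*Assembly.* The empty tuple is $0$-good by property 3. Compute the right-hand sides of $S_p,\dots,S_0$ in turn. Then extend the empty tuple $p$ times, and recover $\mathbf x$. This concatenates $O(n)$ short programs. ∎

## B Omitted proofs from Section 5

**Proof of Lemma 8.** Modular exponentiation tests whether $d$ divides $v(2)$. From codes for the variables, a code $(v,d)$ for the value of a term is obtained by clearing denominators. It remains to evaluate the three kinds of atoms.

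- The value is divisible by $q$ exactly when $qd$ divides $v(2)$.
- To find its sign, put $\gamma=\lceil\log(\|v\|+2)\rceil$. In the support of $v$, with $0$ added, shorten to $\gamma$ every gap longer than $\gamma$. By Lemma 3(1) the sign is unchanged. The new degree is polynomial in the length of the code, so we can evaluate directly.
- The value equals $2^e$ exactly when $v-dX^e$ vanishes at $2$. For $v\neq 0$, any such $e$ is at most $\deg v+\log\|v\|$. Binary search with the sign test finds it or shows that there is none. ∎

**Proof of Lemma 9.** In this proof, *small* means of bit length $|\psi|^{O(1)}$. Put $\psi$ in disjunctive normal form, and rewrite its literals with fresh variables:

- $q\mid t$ becomes $t=qz$, and its negation becomes $qz<t<qz+q$;
- $P(t)$ becomes $t=2^e$, and its negation becomes $t<1\lor2^e<t<2\cdot2^e$.

Here $z$ ranges over $\mathbb Z$ and $e$ over $\mathbb N$. Include the variables $z$ in $\mathbf x$, and split on the signs of all variables in $\mathbf x$. We obtain $2^{|\psi|^{O(1)}}$ systems of polynomial length,

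$$A\mathbf x+C\,2^{\mathbf e}\le\mathbf b(\mathbf y),\qquad\mathbf e\in\mathbb N^m,$$

where $\mathbf b$ is affine and $A$ has full column rank.

If such a system is solvable, fix $\mathbf e$ in a solution and apply Lemma 1 with $M=1$. Some solution then satisfies

$$A_I\mathbf x=\mathbf b_I(\mathbf y)-C_I\,2^{\mathbf e}-\boldsymbol\sigma,$$

where $A_I$ is a nonsingular square matrix of rows of $A$, and $\boldsymbol\sigma$ is a small integer vector. Enumerate $I$ and $\boldsymbol\sigma$, and substitute for $\mathbf x$. What remains are inequalities in $2^{\mathbf e}$ and $\mathbf y$, together with congruences modulo $\delta=|\det A_I|$ that express the integrality of $\mathbf x$. The coefficients and $\delta$ are small.

Insert the codes for $\mathbf y$ into the inequalities and clear denominators. Each takes the form $v(2)+\sum_ic_i2^{e_i}\le0$. Let $E$ consist of $0$ and the supports of these polynomials $v$. Choose an integer $\gamma\ge\log\delta$ such that $2^\gamma>1+\|v\|+\sum_i|c_i|$ for every inequality. Both $\#E$ and $\gamma$ are bounded by a polynomial in $B$ and $|\psi|$.

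Suppose the remaining system is solvable, and take a solution minimizing $\sum_ie_i$. Cut $E\cup\{e_1,\dots,e_m\}$ at all gaps of length at least $\gamma+\delta$. If some piece contains no element of $E$, move it down by $\varphi(\delta)$. This defines a $\gamma$-faithful map that fixes $E$, so Lemma 3(1) preserves the inequalities. The moved exponents remain at least $\log\delta$, so Euler's theorem preserves the congruences. This contradicts minimality.

Every piece therefore meets $E$, and each $e_i$ is within $m(\gamma+\delta)$ of an element of $E$. The number of candidates for $\mathbf e$ is at most

$$\big(\#E\cdot(2m(\gamma+\delta)+1)\big)^m\le B^{|\psi|^{O(1)}}.$$

Test each by Lemma 8, using $(X^{e_i},1)$ as the code for $2^{e_i}$. ∎

**Proof of Lemma 10.** For each $j$, the first assertion implies the second. Given a $j$-local condition, quantify universally an address for each index and a value for each subterm. Write an implication whose premise states $\chi$ and defines these values, and whose conclusion is $\theta$. All the operations are total, and every index has an address, so this expresses the condition. The premise is a conjunction of $\Sigma_j$ formulae and the conclusion is quantifier-free. The result is therefore $\Pi_j$.

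We prove the first assertion by induction on $j$. For $j=1$, existential quantifiers name the $n$ entries of the $0$-arrays $a$ and $a'$. The first three relations are then Boolean conditions of polynomial size. For the fourth, also name the $n$ successive nodes on the path from $z$ selected by $a$.

For the step from $j$ to $j+1$, let $a_i\in\{0,1\}$ indicate whether $a[i]_j\ne0$, and define $a'_i$ and $c_i$ likewise.

- The relations $\operatorname{val}_{j+1}(a)=0$ and $\operatorname{val}_{j+1}(a)=L_{j+1}-1$ say that all $a_i$ equal $0$, or that all equal $1$.
- The relation $\operatorname{val}_{j+1}(a')=\operatorname{val}_{j+1}(a)+1$ says that there is a number $c$, holding the carries, with
$$c_0=1,\qquad a'_i=a_i\oplus c_i\ \ (i<L_j),\qquad c_{i+1}=a_i\land c_i\ \ (i<L_j-1),$$
and $a_i\land c_i=0$ for $i=L_j-1$.
- The relation $u=z[\operatorname{val}_{j+1}(a)]_{j+1}$ says that there is a number $v$, holding the path, with
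$$v[0]_j=z,\qquad v[i+1]_j=\pi_{a_i}(v[i]_j)\ \ (i<L_j-1),$$
and $u=\pi_{a_i}(v[i]_j)$ for $i=L_j-1$.

An occurrence of $\pi_{a_i}$ abbreviates a case distinction on $a_i$. Each relation is thus a conjunction of $j$-local conditions, preceded by at most one existential quantifier, and so is $\Sigma_{j+1}$. Each step uses a bounded number of copies of the previous formulae. For fixed $j$, the construction takes polynomial time. ∎
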